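# Dimension-free robustness of ordinary Bayesian posteriors to arbitrary outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bayesian theory of outlier rejection describes posteriors as the outliers tend to infinity. We prove finite-sample guarantees that hold wherever the outliers are, with Bayes' rule unchanged. A standard contamination model with a Dirichlet process mixture component contracts at the minimax rate under Huber contamination, up to a logarithm of the unknown contamination level ε, with constants free of the dimension. For multivariate normal location and scatter, the same posterior is also asymptotically efficient and wholly robust. In contrast, every fixed spherical or product unimodal error density, however heavy its tails, suffers a bias of order min(1, ε√d). We also construct, for every totally bounded model, a least favourable prior whose ordinary posterior has the optimal linear dependence on ε.

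## 1. Known results and what is new

The programme of Bayesian conflict resolution [2] seeks robustness from the model alone, without altering Bayes' rule. The best results I know are of three kinds.

**Ordinary posteriors.** Desgagné [1] proved *whole robustness* in the univariate location–scale model with log-regularly varying errors: as the outliers tend to infinity, the posterior converges to the posterior given the other observations. This has been extended to regression, contamination models and multivariate data [3–6]. Han, Kobayashi and Sugasawa [7] also let $n\to\infty$, with outliers larger than a power of $n$. None of these results bounds the effect of outliers at moderate distances.

**Estimators.** In Huber's model $(1-\varepsilon)P_{\theta_0}+\varepsilon Q$ with arbitrary $Q$, the minimax rate for a $d$-dimensional normal mean is $\sqrt{d/n}+\varepsilon$. For mean and covariance in Frobenius norm it is $d/\sqrt n+\varepsilon$. See [8, 9].

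**Modified updates.** Baraud and Birgé [10] and Baraud [11] obtain optimal finite-sample robustness, in Hellinger and total variation distance, by replacing the likelihood with robust tests. Others replace it with a robust loss [12, 13] or modify the sampler [14]. Huber asked why there is no finite-sample Bayesian robustness theory ([15, Ch. 15]; see [14]).

To my knowledge, Theorems 1–5 below are the first dimension-free, finite-sample guarantees for an ordinary posterior that are uniform over the values of the outliers. Proposition 6 shows that heavy tails of the kind used in [1] cannot provide such guarantees.

## 2. Results

Let $\{p_\theta\}$ be a family of positive densities, and let $\Pi$ and $H$ be probability measures on the parameter space. The model is

$$
\begin{gathered}
\theta\sim\Pi,\qquad \gamma\sim\mathrm{Beta}(1,b),\qquad F\sim \mathrm{DP}(H)\quad\text{independently},\\
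X_1,\dots,X_n\mid\theta,\gamma,F\ \overset{\text{iid}}{\sim}\ (1-\gamma)p_\theta+\gamma\int p_\eta\,F(d\eta).
\end{gathered}\tag{1}
$$

The Dirichlet process has total mass one, and $b=n+1$ unless stated otherwise. This is a Box–Tiao contamination model [16] with a mixture component of a kind already used for outlier detection [17]. The prior on $\gamma$ is the usual sparsity prior [18]. Nothing in (1) depends on the true number of outliers.

For $S\subset[n]$ write

$$p_\theta(S)=\prod_{i\in S}p_\theta(X_i),\qquad m(S)=\int p_\theta(S)\,dH,\qquad m_\Pi(S)=\int p_\theta(S)\,d\Pi .$$

These integrals are assumed finite. Let $\Pi_S(d\theta)\propto p_\theta(S)\Pi(d\theta)$ be the classical posterior given the observations in $S$, and let $\Pi^*$ be the posterior under (1). We write $\|\cdot\|$ for total variation distance and assume $n\ge16$.

**The true data.** A set $B\subset[n]$ of $k=\varepsilon n$ observations takes arbitrary fixed values. The $g=n-k$ observations in $G=B^c$ are i.i.d. with density $p_0=p_{\theta_0}$. Huber's model reduces to this case by conditioning on the outliers. We write $\mathbb P(\cdot)=E\,\Pi^*(\cdot)$ for the joint law of the clean data and a posterior draw.

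### Location and scatter

Take $p_\theta=N_d(\mu,\Sigma)$. Let $\Sigma^{-1}\sim\mathrm{Wishart}(d+2,I_d/2)$ under $\Pi$ and $\Sigma^{-1}\sim\mathrm{Wishart}(d+1,I_d)$ under $H$. Under both, let $\mu\mid\Sigma\sim N(0,\Sigma)$.

**Theorem 1.** *Suppose $\|\Sigma_0\|_{\rm op}\le n^M$ and $\operatorname{tr}\Sigma_0^{-1}+\mu_0^\top\Sigma_0^{-1}\mu_0\le Md^2$. The constants $C,c>0$ below depend only on $M$.*

*(a) Near-minimaxity. If $n\ge Cd^2\log^4n$, $\varepsilon\le c$ and $1\le t\le d^2\log n$, then with $\mathbb P$-probability at least $1-Ce^{-t}$,*

$$|\Sigma_0^{-1/2}(\mu-\mu_0)|+\|\Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}-I_d\|_F\le C\Big(\sqrt{\tfrac{d^2+t}{n}}+\varepsilon\log\tfrac e\varepsilon\Big).$$

*(b) Efficiency. If $d(k+d^2\log n)\log n=o(\sqrt n)$, then the marginal posterior of $\theta$ satisfies $E\|\Pi^*-\Pi_G\|\to0$, uniformly in the outliers.*

*(c) Whole robustness. Fix $n$, $B$ and any values $X_G$, and let $\omega=\min_{i\in B}|X_i|\to\infty$. The posterior of $\theta$ converges in total variation, at rate $O(1/\omega)$, to its posterior under the same prior given $X_G$ alone.*

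For fixed $d$, part (b) transfers the classical Bernstein–von Mises theorem to $\Pi^*$ in the presence of $o(\sqrt n/\log n)$ arbitrary outliers. Applied to covariate–response pairs, the theorem covers Gaussian random-design regression with arbitrary leverage points.

### Exponential families

Choose coordinates in which $\theta_0=0$ and

$$p_\theta=p_0\exp\{\langle\theta,\xi\rangle-K(\theta)\},\qquad E_0\,\xi=0,$$

with $\theta$ in an open convex subset of $\mathbb R^D$. Assume the following.

- **(A1)** This set contains the closed ball of radius $L\ge1$, and $aI_D\preceq\nabla^2K\preceq I_D$ on that ball.
- **(A2)** For some $\Lambda\ge D\log n$, we have $\Pi\le e^\Lambda H$, and $\Pi$ has a density at least $e^{-\Lambda}$ on that ball. The logarithm of this density varies by at most $V$ on the unit ball.

Put $s=k+\Lambda$ and $\lambda=\log(en/s)$. Decrease $L$ if necessary so that $L\le\sqrt\lambda$, and put $\beta=s\lambda/(nL)$.

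**Theorem 2.** *There are $C,c>0$ depending only on $a$ with the following property. If $s\le cn$, $1\le t\le s$ and $R=C\big(\sqrt{(D+V+t)/n}+\beta\big)$, then*

$$\mathbb P(|\theta|>R)\le Ce^{-t},\qquad E\|\Pi^*-\Pi_G\|\le C(n\beta R+e^{-t}).$$

For a normal mean the logarithm improves, and we can also allow an adversary who sees the clean sample.

**Theorem 3.** *Let $p_\theta=N(\theta,I_d)$ and $\Pi=H=N(0,\tau^2I_d)$, with $3\le\tau\le n$ and $|\theta_0|\le\tau\sqrt d$. The constants below are universal.*

*(a) If $n\ge Cd\log^3n$, $\varepsilon\le c$ and $1\le t\le d\log n$, then*

$$\mathbb P\Big(|\theta-\theta_0|>C\Big[\sqrt{\tfrac{d+t}n}+\varepsilon\sqrt{\log\tfrac e\varepsilon}\Big]\Big)\le Ce^{-t}.$$

*(b) Take $b=n^{20}$. With probability at least $1-1/n$, an i.i.d. sample of size $n$ from $p_0$ has the following property. For every $k$ with $k+d\le cn$, and every data set obtained by changing $k$ of its points,*

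$$\Pi^*\Big(|\theta-\theta_0|>C\Big[\sqrt{\tfrac{d+\log n}n}+\tfrac{k+d}n\sqrt{\log n}\Big]\Big)\le \frac2n.$$

### Arbitrary models

Let $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$. Under the usual entropy and prior mass conditions for clean data [19], model (1) is robust for any family.

**Theorem 4.** *Let $nr^2\ge1$, $k\le n/2$ and $\Pi\le e^{nr^2}H$. Suppose the family is covered by $e^{nr^2}$ Hellinger balls of radius $r$, and*

$$\Pi\{\theta:E_0\log(p_0/p_\theta)\le r^2,\ E_0\log^2(p_0/p_\theta)\le r^2\}\ge e^{-nr^2}.$$

*Then*

$$\mathbb P\Big(h(p_\theta,p_0)>24\sqrt{r^2+\varepsilon\log(e/\varepsilon)}\Big)\le \frac4{nr^2}.$$

A different prior removes the logarithm and handles arbitrary misspecification in total variation. Let $\{P_\theta\}$ be any model and $\Pi$ any prior. Suppose the parameter space is partitioned into $\Theta_1,\dots,\Theta_N$, with $\pi_j=\Pi(\Theta_j)>0$. Suppose there are distributions $P_j$ and $r\in(0,1]$ with $\|P_\theta-P_j\|\le r$ on $\Theta_j$. Define the local complexity

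$$\Delta_i=\log\sum_j\sqrt{\pi_j/\pi_i}\;e^{-n\|P_i-P_j\|^2/48}.$$

**Theorem 5.** *There is a prior on pairs $(\theta,P)$ such that $\theta\sim\Pi$ and*

$$\Pr(\|P-P_\theta\|>3r+u\mid\theta)\le e^{-nu^2}\qquad(u>0),$$

*with the following property. Let $\Pi^\dagger$ be the ordinary posterior in the model $X_1,\dots,X_n\mid\theta,P\overset{\rm iid}\sim P$. If the data are i.i.d. from any distribution $P^*$, then for all $i$, all $\theta_0\in\Theta_i$ and all $t>0$,*

$$E\,\Pi^\dagger\Big(\|P_\theta-P_{\theta_0}\|>C\Big[\|P^*-P_{\theta_0}\|+r+\sqrt{\tfrac{\Delta_i+t}n}\Big]\Big)\le7e^{-t},$$

*where $C$ is universal.*

For example, take $N(\theta,I_d)$ with $\Pi$ uniform on a cube of side $n$, cut into cubes of side $1/\lceil\sqrt n\rceil$. We may take $r=\sqrt{d/n}$. Since $\|P_\theta-P_{\theta'}\|\asymp\min(1,|\theta-\theta'|)$,

$$e^{\Delta_i}\le\Big(\sum_{z\in\mathbb Z}e^{-cz^2}\Big)^d+Ne^{-cn}\le C^d\qquad\text{when }n\ge Cd\log n .$$

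So $\Pi^\dagger$ attains the exact minimax rate $\sqrt{d/n}+\varepsilon$, simultaneously for all $\varepsilon\le c$.

### Heavy tails are not enough

**Proposition 6.** *Let $\ell$ be continuous and nondecreasing on $[0,\infty)$, with $\ell(u)=O(1+u^2)$. Let $f(x)\propto e^{-\ell(|x|)}$ or $f(x)\propto e^{-\sum_j\ell(|x_j|)}$ be a density on $\mathbb R^d$. Consider the model $f(x-\theta)$ with a proper prior of full support. For each $\varepsilon\in(0,1/2)$ there is a point $y$ such that, under i.i.d. sampling from $(1-\varepsilon)N(0,I_d)+\varepsilon\delta_y$, the posterior probability of*

$$\{|\theta|\le\min(1,\varepsilon\sqrt d/5)\}$$

*tends to zero almost surely.*

This covers Student errors and the log-Pareto-tailed normal errors of [1].

**Limitations.** The rates proved for (1) contain logarithms that the minimax rates do not. The prior of Theorem 5 avoids them, but it is defined by a very large convex program. Both priors depend on $n$. Among the rate results, only Theorem 3(b) lets the outliers depend on the clean data. No claim is made about computation time.

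## 3. Three lemmas

Let $I$ be the latent set of observations drawn from the main component $p_\theta$ in (1). For $O\subset[n]$ put

$$W(O)=\sum_{\mathcal P}\prod_{A\in\mathcal P}(|A|-1)!\,m(A),\qquad W(\emptyset)=1,$$

where the sum is over the partitions $\mathcal P$ of $O$.

**Lemma 1.** *The quantity $W(O)/|O|!$ is the joint density of $|O|$ draws from the Dirichlet process mixture. Moreover,*

$$\Pi^*(d\theta,I)\propto\Gamma(b+|I|)\,p_\theta(I)\,W(I^c)\,\Pi(d\theta),\tag{2}$$

$$\sum_{\emptyset\ne S\subset O}(|S|-1)!\,m(S)\,W(O\setminus S)\le|O|\,W(O).\tag{3}$$

*The marginal density under (1) of the observations in $J\subset[n]$ is*

$$Z(J)=\frac b{\Gamma(b+|J|+1)}\sum_{I\subset J}\Gamma(b+|I|)\,m_\Pi(I)\,W(J\setminus I).$$

*Proof.* By Ewens' formula, the Dirichlet process gives a partition of $O$ the probability $\prod_A(|A|-1)!/|O|!$. This proves the first claim. Formula (2) and the expression for $Z$ follow from

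$$E\,\gamma^j(1-\gamma)^i=\frac{b\,j!\,\Gamma(b+i)}{\Gamma(b+i+j+1)}.$$

The left side of (3) counts each partition once for each of its blocks. ∎

In particular, the posterior of $\theta$ given $I$ is $\Pi_I$. The next lemma says that no subset of $I$ is much better explained by another parameter. It is a Bayesian counterpart of the resilience criterion of [20].

**Lemma 2.** *For every data set and every $t>0$, with $\Pi^*$-probability at least $1-e^{-t}$, all nonempty $S\subset I$ satisfy*

$$\log\frac{m(S)}{p_\theta(S)}\le|S|\log\frac{2en}{|S|}+2\log n+t .$$

*Proof.* Put

$$Y=\sum_{\emptyset\ne S\subset I}\frac{\Gamma(b+|I|-|S|)}{\Gamma(b+|I|)}\,(|S|-1)!\,\frac{m(S)}{p_\theta(S)}.$$

Integrate against (2) and substitute $J=I\setminus S$. By (3),

$$\int Y\,d\Pi^*=\frac{\sum_J\Gamma(b+|J|)\,m_\Pi(J)\sum_{\emptyset\ne S\subset J^c}(|S|-1)!\,m(S)\,W(J^c\setminus S)}{\sum_J\Gamma(b+|J|)\,m_\Pi(J)\,W(J^c)}\le n.$$

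So $Y\le ne^t$ with probability at least $1-e^{-t}$. In each term of $Y$, the gamma ratio is at least $(2n)^{-|S|}$, and $(|S|-1)!\ge(|S|/e)^{|S|}/n$. ∎

Let $\mathbb Q$ be the law, *under model (1)*, of $X_G$ and all latent variables given $X_B$. Put $\kappa=k\log(en/k)$, with $\kappa=0$ if $k=0$. The next lemma is a change of measure in the spirit of remote contiguity [21]. Its cost does not depend on the values of the outliers.

**Lemma 3.** *We have $E_{\mathbb Q}\,e^{n\gamma/2}\le2^{k+1}$. If $\Pi\le e^\Lambda H$, then for every event $\mathcal F$ and every $z$,*

$$\mathbb P\big(\mathcal F\cap\{m_\Pi(G)\ge e^{-z}p_0(G)\}\big)\le2e^{\Lambda+4\kappa+z}\,\mathbb Q(\mathcal F).$$

*Proof.* Under $\mathbb Q$, given $|B\setminus I|=j$, the law of $\gamma$ is $\mathrm{Beta}(1+j,b+k-j)$. Its $i$th moment is at most $(k+i)!/(k!\,n^i)$. Hence

$$E_{\mathbb Q}\,e^{n\gamma/2}\le\sum_i\binom{k+i}i2^{-i}=2^{k+1}.$$

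For $1\le j\le k$ we have $\Gamma(b+j)\le\Gamma(b)(2n)^j$, and $(2n)^j/(j-1)!$ increases with $j$. So (3) gives

$$\sum_{S\subset B}\Gamma(b+|S|)\,m_\Pi(S)\,W(B\setminus S)\le\Gamma(b)\,W(B)\,e^\Lambda(1+k^2)\,2^ke^\kappa .$$

Keep only the term $I=G$ in $Z([n])$. The factor $W(B)$ cancels, and

$$\frac{Z([n])}{Z(B)}\ge\frac{m_\Pi(G)}{e^{\Lambda+\kappa}(1+k^2)2^k}\prod_{i=0}^k\frac{b+i}{b+g+i}\ge\tfrac12e^{-\Lambda-4\kappa}m_\Pi(G).$$

Here we used $b\ge g$, $1+k^2\le4^k$ and $16^k\le e^{3\kappa}$.

The left side is the density of $X_G$ under $\mathbb Q$. Under $\mathbb P$ that density is $p_0(G)$. The latent variables have the same conditional law given $X_G$ under both measures, so the claim follows. ∎

## 4. Proof of Theorem 2

Write $\xi_J=\sum_{i\in J}\xi(X_i)$. Let $T=G\setminus I$ be the rejected clean points and $S=B\cap I$ the accepted outliers. Put $\delta=(56/a)\sqrt{s\lambda/n}$. Since $x\log^4(e/x)\to0$ as $x\to0$, we can choose $c$ so that $s\le cn$ implies

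$$k+50s\lambda\le n/2,\qquad600s\lambda^2\le\sqrt{ns},\qquad13\delta\lambda\le1/5.\tag{4}$$

**Step 1: the clean sample.** For a unit vector $v$, a set $J\subset G$ and $0\le z\le L$, (A1) gives

$$Ee^{z\langle v,\xi_J\rangle}\le e^{|J|z^2/2}.$$

We use a $1/2$-net of the unit sphere with at most $5^D\le e^{2D}$ points. Chernoff's bound with $z=\sqrt{2(2D+t)/n}$ gives

$$|\xi_G|\le4\sqrt{n(D+t)}\quad\text{with probability at least }1-e^{-t}.\tag{5}$$

For $s\le j\le n$, at most $(en/j)^j\le e^{j\lambda}$ sets have size at most $j$. By Chernoff's bound with $z=L$, the probability that one of them has $|\xi_J|>12j\lambda/L$ is at most

$$e^{j\lambda+2D+j\lambda/2-6j\lambda}\le e^{-2j}.$$

Hence the event

$$\mathcal E=\big\{|\xi_G|\le6\sqrt{ns},\ \text{ and }\ |\xi_J|\le12\max(|J|,s)\,\lambda/L\ \text{ for all }J\subset G\big\}$$

has probability at least $1-Ce^{-s}$.

A ball of radius $n^{-1/2}$ has volume at least $n^{-D}\ge e^{-\Lambda}$. On $\mathcal E$, every $|\theta|\le n^{-1/2}$ satisfies $p_\theta(G)\ge e^{-7s}p_0(G)$. Therefore

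$$m_\Pi(G)\ge e^{-9s}p_0(G)\quad\text{on }\mathcal E.\tag{6}$$

Since $\kappa\le s\lambda$, Lemma 3 gives

$$\mathbb P(\mathcal F\cap\mathcal E)\le e^{15s\lambda}\,\mathbb Q(\mathcal F)\quad\text{for every }\mathcal F.\tag{7}$$

**Step 2: localization.** Under $\mathbb Q$, given $\gamma$, the size $|T|$ is $\mathrm{Bin}(g,\gamma)$. So $E_{\mathbb Q}(3/2)^{|T|}\le E_{\mathbb Q}e^{n\gamma/2}\le2^{k+1}$, and

$$\mathbb Q(|T|>50s\lambda)\le e^{-16s\lambda}.$$

On $\mathcal E\cap\{|T|\le50s\lambda\}$, (4) shows that $J=G\setminus T$ satisfies

$$|J|\ge n/2,\qquad|\xi_J|\le7\sqrt{ns}.\tag{8}$$

For $|\theta|\ge\delta$, convexity gives $K(\theta)\ge a\delta|\theta|/2$. Thus (8) implies

$$\log\frac{p_\theta(J)}{p_0(J)}\le|\theta|\Big(7\sqrt{ns}-\frac{na\delta}4\Big)\le-\frac{na\delta^2}8\le-16s\lambda .\tag{9}$$

Under $\mathbb Q$, given $(\theta,T)$, the observations in $J$ are i.i.d. from $p_\theta$. By (9), the $\mathbb Q$-probability that $|\theta|\ge\delta$ and (8) both hold is at most $e^{-16s\lambda}$. Now (7) gives

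$$\mathbb P(\mathcal E,\ |\theta|>\delta)\le2e^{-s}.$$

**Step 3: few clean points are rejected.** On $\mathcal E$, if $|\theta|\le\delta$ and $|T|\ge s$, then

$$\log\frac{p_0(T)}{p_\theta(T)}\le12\delta\lambda|T|+\frac{\delta^2|T|}2\le\frac{|T|}5 .$$

For fixed $T\subset G$ and $U\subset B$, of sizes $j$ and $u$, define

$$\varrho(T,U)=\frac{\Gamma(b+n-u-j)}{\Gamma(b+n-u)}\cdot\frac{W(T\cup U)}{W(U)\,p_0(T)} .$$

Compare $I^c=T\cup U$ with $I^c=U$ in (2). On $\mathcal E$, for $j\ge s$, this gives

$$\Pi^*(|\theta|\le\delta,\ I^c=T\cup U)\le e^{j/5}\varrho(T,U)\,\Pi^*(I^c=U)\le e^{j/5}\varrho(T,U).$$

By the first claim of Lemma 1, integrating out $X_T$ gives

$$E\big[W(T\cup U)/p_0(T)\big]=\frac{(u+j)!}{u!}\,W(U).$$

Hence

$$\sum_{|T|=j}E\varrho(T,U)=\binom{u+j}j\prod_{i=0}^{j-1}\frac{g-i}{2n-u-i}\le\binom{u+j}j2^{-j}.$$

Now use $e^{j/5}\le(3/2)^je^{-j/5}$, then $\sum_j\binom{u+j}j(3/4)^j=4^{u+1}$, and then $\sum_{U\subset B}4^{|U|}=5^k$. We obtain

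$$\mathbb P(\mathcal E,\ |\theta|\le\delta,\ |T|>15s)\le4\cdot5^ke^{-3s}\le4e^{-s}.$$

**Step 4: the accepted outliers are harmless.** Since $|S|\le s$ and $\log n\le s$, Lemma 2 gives

$$\log\frac{m(S)}{p_\theta(S)}\le5s\lambda$$

with probability at least $1-e^{-s}$.

Suppose also that $|\theta|\le\delta$ and $\xi_S\ne0$. Consider the ball of radius $n^{-1/2}\le1/4$ centred at $\frac{3L}4\xi_S/|\xi_S|$. By (A2), its $H$-mass is at least $e^{-3\Lambda}$. Since $K(\theta)\ge0$, every $\eta$ in this ball satisfies

$$\log\frac{p_\eta(S)}{p_\theta(S)}\ge\Big(\frac L2-\delta\Big)|\xi_S|-\frac{|S|L^2}2\ge\frac L4|\xi_S|-\frac{s\lambda}2 .$$

Integrating over the ball and comparing the two bounds gives $|\xi_S|\le34s\lambda/L=34n\beta$.

Call a set $I$ *good* if

$$|I^c|\le16s\qquad\text{and}\qquad|\xi_I-\xi_G|\le214n\beta .$$

We have $\xi_I-\xi_G=\xi_S-\xi_T$, and $|\xi_T|\le180n\beta$ on $\mathcal E\cap\{|T|\le15s\}$. So Steps 1–4 give

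$$\mathbb P(I\text{ is good and }|\theta|\le1)\ge1-Ce^{-s}.\tag{10}$$

**Step 5: contraction.** Assume (5), and let $I$ be good. If the constant in $R$ is large enough, then $|\xi_I|\le naR/8$. For $R<|\theta|\le1$ it follows that

$$\langle\theta,\xi_I\rangle-|I|K(\theta)\le-na|\theta|^2/8.$$

The Lebesgue integral of $p_\theta(I)/p_0(I)$ over this region is therefore at most $(C/n)^{D/2}e^{-naR^2/16}$. By Jensen's inequality and symmetry, its integral over $[-n^{-1/2},n^{-1/2}]^D$ is at least $(4/n)^{D/2}e^{-D/2}$. Enlarging the constant in $R$ if necessary, we get

$$\Pi_I(R<|\theta|\le1)\le e^{V+CD-naR^2/16}\le e^{-t}.\tag{11}$$

Together with (5) and (10), this proves the first assertion.

**Step 6: comparison with $\Pi_G$.** Since $n\beta\ge s\ge1$, we may assume $R\le1$. The set $G$ is itself good. By (6), (9) and (11), we have $E\,\Pi_G(|\theta|>R)\le Ce^{-t}$.

For good $I$ and $|\theta|\le R$,

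$$\big|\langle\theta,\xi_I-\xi_G\rangle-(|I|-g)K(\theta)\big|\le214n\beta R+8sR^2\le222n\beta R .$$

It follows that

$$\|\Pi_I-\Pi_G\|\le Cn\beta R+\Pi_I(|\theta|>R)+\Pi_G(|\theta|>R).$$

Average over $I$ and the data, using (10) and the first assertion. ∎

## 5. The Gaussian theorems

### Proof of Theorem 1(a) and (b)

Let $z=\Sigma_0^{-1/2}(x-\mu_0)$, and let $\mu'$ and $\Sigma'$ be its mean and covariance when $x\sim N(\mu,\Sigma)$. Use the natural parameter

$$\theta=4\big(\Sigma'^{-1}\mu',\ \Sigma'^{-1}-I_d\big),$$

with the Frobenius norm on the second component. Here $D=d(d+3)/2$.

For $|\theta|\le1$, the eigenvalues of $\Sigma'$ lie in $[4/5,4/3]$ and $|\mu'|\le1/3$. On this ball the loss in (a) is at most $C|\theta|$. The Hessian of $K$ in the direction $(w,A)$ is

$$\tfrac1{16}\operatorname{Var}\big(w^\top z-\tfrac12z^\top Az\big)=\tfrac1{16}\Big[(w-A\mu')^\top\Sigma'(w-A\mu')+\tfrac12\operatorname{tr}(A\Sigma'A\Sigma')\Big].$$

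So (A1) holds with $L=1$ and a universal $a$.

Put $\Omega=\Sigma^{-1}$. In the coordinates $(\Omega\mu,\Omega)$, the density of $\Pi$ is $c_d\exp(-\operatorname{tr}\Omega-\frac12\mu^\top\Omega\mu)$. Also

$$\frac{d\Pi}{dH}=c_d'(\det\Omega)^{1/2}e^{-\operatorname{tr}\Omega/2}\le c_d'.$$

The Wishart normalizing constants give $|\log c_d|+|\log c_d'|\le Cd^2\log(2d)$.

For $|\theta|\le1$ we have $\Omega\preceq\frac54\Sigma_0^{-1}$ and $|\Sigma_0^{-1/2}\mu|\le|\Sigma_0^{-1/2}\mu_0|+\frac13$. The exponent in the density of $\Pi$ therefore lies in $[-Cd^2,0]$. The map $(\Omega\mu,\Omega)\mapsto\theta$ is affine, with Jacobian $4^D(\det\Sigma_0)^{(d+2)/2}\le n^{Cd^2}$. Thus (A2) holds with $\Lambda=Cd^2\log n$ and $V=Cd^2$.

By subadditivity of $x\log(e/x)$,

$$\beta\le\varepsilon\log(e/\varepsilon)+Cd^2(\log n)^2/n\le\varepsilon\log(e/\varepsilon)+Cd/\sqrt n .$$

Theorem 2 gives (a). The hypothesis of (b) implies $n\beta d/\sqrt n\to0$, and hence also $n\beta^2\to0$. So $n\beta R\to0$ if $t\to\infty$ slowly enough, which gives (b). ∎

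### Proof of Theorem 1(c)

A *configuration* is a set $I$ together with a partition $\mathcal P$ of $I^c$. By (2), the posterior of $\theta$ is a finite mixture of the laws $\Pi_I$, with weights proportional to

$$\Gamma(b+|I|)\,m_\Pi(I)\prod_{A\in\mathcal P}(|A|-1)!\,m(A).\tag{12}$$

Call a configuration *pure* if $I\subset G$ and no block meets both $G$ and $B$. The weight of a pure configuration factors into a part for $G$ and a part for $B$. So, conditionally on purity, $\theta$ has exactly the posterior given $X_G$ alone. It remains to show that the impure configurations have probability $O(1/\omega)$.

Define the matrix $\Xi_A$ by

$$w^\top\Xi_Aw=\min_{z\in\mathbb R}\Big\{z^2+\sum_{i\in A}(w^\top X_i-z)^2\Big\}.$$

The conjugate marginal likelihoods are

$$m(A)=c_{|A|}\det(I_d+\Xi_A)^{-(d+1+|A|)/2},\qquad m_\Pi(A)=c'_{|A|}\det(2I_d+\Xi_A)^{-(d+2+|A|)/2},$$

with constants that do not depend on the data.

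The matrix $\Xi_A$ increases with $A$, and $\Xi_{\{i\}}=X_iX_i^\top/2$. For $\emptyset\ne S\subset B$ we therefore have $\det(I_d+\Xi_S)\ge\omega^2/2$. Hence, for $J\subset G$,

$$\frac{m_\Pi(S\cup J)}{m(S)}=O(1/\omega),\qquad\text{and}\qquad\frac{m(S\cup J)}{m(S)}=O(1/\omega)\ \text{ if }J\ne\emptyset .$$

Given an impure configuration, split each mixed block into its clean and outlying parts, and make $I\cap B$ a new block if it is nonempty. By the last display, the old weight is $O(1/\omega)$ times the new weight. There are finitely many configurations, so the claim follows. ∎

### Proof of Theorem 3

(a) Apply Theorem 2 with $a=1$, $L=\sqrt\lambda$, $\Lambda=Cd\log n$ and $V\le Cd$. Then

$$\beta\le\varepsilon\sqrt{\log(e/\varepsilon)}+Cd(\log n)^{3/2}/n,$$

and the last term is at most $C\sqrt{d/n}$.

(b) Let $Z_1,\dots,Z_n$ be the original sample, $B$ the set of changed indices, and $G=B^c$. Put $\xi_J=\sum_{i\in J}(Z_i-\theta_0)$ and $\chi_J=|\xi_J|^2/|J|$. We use the standard bound $\Pr(\chi_d^2\ge2d+3x)\le e^{-x}$. By a union bound, with probability at least $1-1/n$,

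$$\chi_J\le2d+9\big(1+\min(|J|,n-|J|)\big)\log n\quad\text{for all nonempty }J\subset[n].\tag{13}$$

The rest of the proof is deterministic given (13).

Write $\Pi_S=N(\hat\theta_S,I_d/\alpha_S)$, where $\alpha_S=|S|+\tau^{-2}$. For $S\subset B$ and nonempty $J\subset G$, Gaussian integration gives

$$\frac{m(S\cup J)}{m(S)\,p_0(J)}=\Big(\frac{\alpha_S}{\alpha_S+|J|}\Big)^{d/2}e^{(\chi_J-Q(S,J))/2},\qquad Q(S,J)=\frac{\alpha_S|J|}{\alpha_S+|J|}\,|\bar X_J-\hat\theta_S|^2 .\tag{14}$$

Call a block $A$ *mostly clean* if $|A\cap G|\ge8|A\cap B|$. For such a block, the first factor in (14) is at most $e^{-d}$, because $\tau\ge3$. By (13),

$$\frac{m(A)}{m(A\cap B)}\le p_0(A\cap G)\,n^{9|A\cap G|}.\tag{15}$$

Given a configuration, let $J=I\cap G$, $S=I\cap B$ and $Q=Q(S,J)$, with $Q=0$ if $J$ is empty. Let $T$ be the set of clean points in mostly clean blocks. Then $n-|J|\le|T|+9k$.

Map the configuration to a new one by moving $T$ into $I$ and making $S$, if nonempty, a new block. The ratio of the old weight (12) to the new one has the following factors.

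- The gamma functions contribute at most $(2b)^kb^{-|T|}$.
- The factorials contribute at most $n^{|T|}$.
- The mostly clean blocks contribute at most $p_0(T)\,n^{9|T|}$, by (15).
- By (13) and (14), $m(S\cup J)/m(S)\le p_0(J)\,e^{d-Q/2}\,n^{4.5(1+|T|+9k)}$.
- Completing the square gives $1/m(J\cup T)\le(1+n\tau^2)^{d/2}e^{d/2}/p_0(J\cup T)$.

With $b=n^{20}$, the ratio is at most $n^{C(k+d)-5|T|}e^{-Q/2}$.

A configuration has at most $(n+1)n^{2j}$ preimages with $|T|=j$. Indeed, it suffices to specify the block $S$, the set $T$, and a representative of the old block of each point of $T$. Summing over preimages gives

$$\int n^{|T|}e^{Q/2}\,d\Pi^*\le n^{C(k+d)}.$$

So with posterior probability at least $1-1/n$, we have $Q\le C(k+d)\log n$ and $n-|J|\le C(k+d)\le n/2$.

In that case, applying (13) to $[n]$ and to $[n]\setminus J$ gives

$$|\bar X_J-\theta_0|\le C\Big[\sqrt{\tfrac{d+\log n}n}+\tfrac{k+d}n\sqrt{\log n}\Big].$$

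Also

$$|\hat\theta_I-\bar X_J|^2=\frac{\alpha_SQ}{(\alpha_S+|J|)\,|J|}\le\frac{4(k+1)Q}{n^2}.$$

Finally, given the configuration, $\theta\sim N(\hat\theta_I,I_d/\alpha_I)$ with $\alpha_I\ge n/2$. The chi-square bound with $x=\log n$ finishes the proof. ∎

## 6. Proof of Theorem 4

Put $u=nr^2+\kappa$ and $\delta=24\sqrt{u/n}$. We use two standard facts.

- **Evidence bound** [19, Lemma 8.1]. The prior mass condition implies $m_\Pi(G)\ge e^{-3nr^2}p_0(G)$ with probability at least $1-1/(nr^2)$. This follows from Jensen's and Chebyshev's inequalities.
- **Le Cam–Birgé tests** [22, Appendix D]. If a convex set of densities lies at Hellinger distance at least $\rho$ from $p_0$, then some test based on $g$ observations has both error probabilities at most $e^{-g\rho^2/2}$, uniformly over the set.

For each centre of the covering at distance at least $\delta/2$ from $p_0$, test $p_0$ against the Hellinger ball of radius $\delta/4$ about that centre. Each such test has errors at most $e^{-9u}$. Reject if any of them rejects. Under $\mathbb P$, this has probability at most $e^{nr^2-9u}\le e^{-u}$.

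By Lemma 3,

$$\mathbb Q(\gamma>12u/n)\le2^{k+1}e^{-6u}\le2e^{-5u}.$$

Suppose $\gamma\le12u/n$ and $h(p_\theta,p_0)>\delta$. The mixture density in (1) is within $\sqrt{2\gamma}$ of $p_\theta$, and so within $r+\sqrt{2\gamma}\le\delta/4$ of a tested centre. Under $\mathbb Q$, given $(\theta,\gamma,F)$, the sample $X_G$ is i.i.d. from this mixture. Hence

$$\mathbb Q\big(\text{no rejection},\ h(p_\theta,p_0)>\delta\big)\le3e^{-5u}.$$

Apply Lemma 3 with $\Lambda=nr^2$ and $z=3nr^2$. The probability in the theorem is at most

$$\frac1{nr^2}+e^{-u}+2e^{4u}\cdot3e^{-5u}\le\frac4{nr^2}.\qquad∎$$

## 7. Proof of Theorem 5

We choose the prior to make distant parameters as hard to distinguish as possible. The first-order condition for this choice then controls every true distribution at once. For two hypotheses, this is the idea behind the least favourable pairs of Huber and Strassen [23].

**Reduction to a finite sample space.** Let $\nu=N^{-1}\sum_jP_j$. Approximating the densities $dP_j/d\nu$ by simple functions gives a finite partition $\mathcal A$ of the sample space with

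$$\Big\|P_j-\sum_{A\in\mathcal A}P_j(A)\,\nu(\cdot\mid A)\Big\|\le r\quad\text{for all }j.$$

Merge the $\nu$-null cells into other cells.

Identify a probability vector $v$ on $\mathcal A$ with the distribution $\sum_Av(A)\nu(\cdot\mid A)$, whose $\nu$-density on $A$ is $v(A)/\nu(A)$. The likelihood then depends only on the sequence of cells $x\in\mathcal A^n$. Put

$$v_j(A)=(1-r)P_j(A)+r\nu(A)>0,\qquad d_{ij}=\|v_i-v_j\|.$$

Then $\|v_j-P_j\|\le2r$, and so $d_{ij}^2\ge\frac12\|P_i-P_j\|^2-16r^2$.

**An affinity bound.** Let $\mathcal K_j$ be the set of functions on $\mathcal A^n$ of the form

$$f=\tfrac12v_j^{\otimes n}+\tfrac12\int e^{-n\|v-v_j\|^2}v^{\otimes n}\,\mathsf M(dv),$$

where $\mathsf M$ is a probability measure on the simplex. This is a compact convex set of strictly positive subprobability vectors.

Choose a union of cells $A$ with $v_i(A)-v_j(A)=d_{ij}$. Let $\mathcal T$ be the event that the empirical frequency of $A$ is below the midpoint of these two values. If $\|v-v_i\|=\zeta$, Hoeffding's inequality gives

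$$e^{-n\zeta^2}v^{\otimes n}(\mathcal T)\le e^{-n\zeta^2-2n(d_{ij}/2-\zeta)_+^2}\le e^{-nd_{ij}^2/6}.$$

So $f_i(\mathcal T)\le e^{-nd_{ij}^2/6}$ for all $f_i\in\mathcal K_i$. The same bound holds for $f_j(\mathcal T^c)$ when $f_j\in\mathcal K_j$. By the Cauchy–Schwarz inequality,

$$\sum_x\sqrt{f_i(x)f_j(x)}\le2e^{-nd_{ij}^2/12}.\tag{16}$$

**The prior.** Put $w_{ij}=e^{nd_{ij}^2/24}$. Choose $(f_j)\in\prod_j\mathcal K_j$ to maximize

$$\sum_{i<j}w_{ij}\sum_x\sqrt{\pi_if_i(x)\,\pi_jf_j(x)},$$

and let $\mathsf M_j$ be a measure that represents $f_j$.

Draw $\theta\sim\Pi$. If $\theta\in\Theta_j$, draw $v\sim\mathsf M_j$. Set $P=v$ with probability $\frac12e^{-n\|v-v_j\|^2}$, and set $P=v_j$ otherwise. The prior tail bound holds because $\|v_j-P_\theta\|\le3r$.

Given $\theta\in\Theta_j$, the marginal probability of $x$ lies between $f_j(x)$ and $2f_j(x)$. Since $\min(1,y)\le\sqrt y$,

$$\Pi^\dagger(\Theta_j)\le\sqrt{\frac{2\pi_jf_j(x)}{\pi_if_i(x)}}.\tag{17}$$

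**The first-order condition.** The gradient of the objective with respect to $f_i$ is $\frac{\pi_i}2Y$, where

$$Y(x)=\sum_{j\ne i}w_{ij}\sqrt{\frac{\pi_jf_j(x)}{\pi_if_i(x)}}.$$

By maximality and (16), every $f\in\mathcal K_i$ satisfies

$$\sum_xfY\le\sum_xf_iY\le2\sum_j\sqrt{\pi_j/\pi_i}\;e^{-nd_{ij}^2/24}\le2e^{\Delta_i+nr^2}.$$

Take $\mathsf M$ to be the point mass at $v^*=(P^*(A))_{A\in\mathcal A}$. Put $\zeta=\|v^*-v_i\|$, so that $\zeta\le\|P^*-P_{\theta_0}\|+2r$. The last display gives $EY\le4e^{n\zeta^2+nr^2+\Delta_i}$ under $P^*$. By (17),

$$E\sum_je^{nd_{ij}^2/24}\,\Pi^\dagger(\Theta_j)\le7e^{n\zeta^2+nr^2+\Delta_i}.$$

For $\theta\in\Theta_j$ we have $\|P_\theta-P_{\theta_0}\|\le d_{ij}+6r$. Markov's inequality finishes the proof. ∎

## 8. Proof of Proposition 6

Put $\delta=\min(1,\varepsilon\sqrt d/5)$. Let $\mathcal R(\theta)=-E\log f(X-\theta)$, omitting the normalizing constant of $f$. This function is continuous, and its empirical version converges uniformly on compact sets almost surely. As the prior has full support, it suffices to prove

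$$\min_{|\theta|\le\delta}\mathcal R(\theta)>\inf_\theta\mathcal R(\theta).$$

**Spherical case.** Let $\omega=\sup_{u\ge0}\{\ell(u+\delta)-\ell(u)\}\in(0,\infty]$. For $Z\sim N(0,I_d)$, write $\Psi(|\theta|^2)=E\,\ell(|Z-\theta|)$.

Let $q_{m,z}$ be the $\chi^2_m$ density with noncentrality $z$. Its Poisson mixture representation gives $\partial_z\Pr(\chi_d^2(z)>x)=q_{d+2,z}(x)$. Hence

$$\Psi(z)-\Psi(0)=\int_0^z\!\int_0^\infty q_{d+2,z'}(u^2)\,d\ell(u)\,dz'\ \ge0 .$$

The density $q_{d+2,z'}$ is a mixture of central densities $q_{m,0}$ with $m\ge d+2$. Each function $u\mapsto q_{m,0}(u^2)$ is unimodal. Its integral is $\frac12E(\chi_m^2)^{-1/2}\le1/(2\sqrt d)$, and by Stirling's bound its maximum is also at most $1/(2\sqrt d)$.

An interval of length $l$ has $d\ell$-mass at most $\omega(l/\delta+1)$. Integrating over level sets bounds the inner integral above by $\omega/(\delta\sqrt d)$. Therefore

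$$\Psi(4\delta^2)-\Psi(0)\le\frac{4\delta\omega}{\sqrt d}\le\frac45\,\varepsilon\omega.$$

Whether or not $\omega$ is finite, we can thus choose $u$ with

$$\varepsilon\{\ell(u+\delta)-\ell(u)\}>\Psi(4\delta^2)-\Psi(0).$$

Take $y=(u+2\delta)e_1$. For $|\theta|\le\delta$,

$$\mathcal R(\theta)\ge(1-\varepsilon)\Psi(0)+\varepsilon\ell(u+\delta)>(1-\varepsilon)\Psi(4\delta^2)+\varepsilon\ell(u)=\mathcal R(2\delta e_1).$$

**Product case.** Use the point constructed for $d=1$ in every coordinate of $y$. Any $\theta$ with $|\theta|\le\varepsilon\sqrt d/5$ has a coordinate of absolute value at most $\varepsilon/5$. Replacing that coordinate by $2\varepsilon/5$ strictly decreases $\mathcal R$. ∎
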